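\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\kk{\Bbbk}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\Memb{M_{\mathrm{emb}}}
\DeclareMathOperator\hull{Hull}
\DeclareMathOperator\Sat{Sat}
\DeclareMathOperator\rank{rank}

\begin{document}

\title{Direct sums and decompositions of cellular binomial ideals}
\author{Claude}
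\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Eser and Matusevich on the hull,
unmixed decomposition and primary decomposition of a cellular binomial ideal,
which include a conjecture of Eisenbud and Sturmfels. All three follow, over
any field, from one direct sum of cyclic modules over a Laurent polynomial ring.
\end{abstract}

\maketitle

\section{Introduction}

An ideal in a polynomial ring is called \emph{binomial} when it has generators
with one or two terms each, and \emph{cellular} when each variable that is a
zerodivisor in the quotient ring is nilpotent there. Every binomial ideal is a
finite intersection of cellular binomial ideals~\cite[Theorem~6.2]{ES}, so
these are the central case of binomial primary decomposition.

Eisenbud and Sturmfels showed that the \emph{hull} of a cellular binomial
ideal, that is, the intersection of its minimal primary components, is again
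binomial. In characteristic zero they wrote any cellular binomial ideal as an
intersection of certain hulls, and they conjectured that their formula is valid
in all characteristics~\cite[Corollaries~6.5 and~8.2]{ES}. Ojeda and
Piedra~\cite{OP} found a recursive algorithm for unmixed decomposition.
Kahle~\cite{K} computed the hull when there is a single minimal prime and the
field is algebraically closed of characteristic zero. Eser and
Matusevich~\cite{EM} then computed the hull in general, proved the conjecture,
and deduced an explicit primary decomposition over an algebraically closed field.

The purpose of this note is to give a simpler proof of the main results
of~\cite{EM}, which we restate as Theorems~\ref{thm:hull}
and~\ref{thm:unmixed}. The original proof starts from the description of the
associated primes of a cellular binomial ideal in~\cite{ES,KM}, and transfers
it to arbitrary fields by descent from the algebraic closure. It then controls
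witness monomials by forming S-pairs along paths in a graph. The conjecture is
reached through an induction on embedded lattice ideals, followed by a
Noetherian induction.

None of these steps is needed here. After the nonzerodivisor variables are
inverted, the quotient by a cellular binomial ideal becomes a finite direct sum
of cyclic modules over a Laurent polynomial ring, each defined by a lattice
ideal. Taking the hull removes the summands of lower dimension. The conjecture
holds because each coordinate in the direct sum vanishes on one of the ideals
being intersected. The argument uses only textbook commutative algebra, and it
gives the primary decompositions over an arbitrary field. Sorting monomials
into orbits, which is how the direct sum arises, is an idea from~\cite{DMM}
and~\cite{KM}; Remark~\ref{rmk:credit} gives the details.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation and states the two theorems. The direct
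sum is constructed in Section~\ref{sec:orbits}. We apply it to the hull in
Section~\ref{sec:hull}, and to the conjecture in Section~\ref{sec:unmixed}. In
Section~\ref{sec:ass} we recover the description of the associated primes.

\section{Preliminaries}
\label{sec:prelim}

We work in $\kk[x]=\kk[x_1,\dots,x_n]$, where $\kk$ is any field. For
$\Delta\subseteq\{1,\dots,n\}$, put
\[
x_\Delta=\prod_{i\in\Delta}x_i,\qquad
A=\kk[x_i\mid i\in\Delta],\qquad
\Lambda=A[x_\Delta^{-1}]=\kk[\ZZ^\Delta],\qquad
\fn=\langle x_i\mid i\notin\Delta\rangle\subseteq\kk[x].
\]
When an ideal of $A$ is added to an ideal of $\kk[x]$, it is first extended to
$\kk[x]$. An ideal is \emph{unmixed} when its associated primes all have the
same codimension. The general facts on primary decomposition that we use are
in~\cite[Chapter~4]{AM}.

A homomorphism $\tau\colon L\to\kk^*$ defined on a subgroup
$L\subseteq\ZZ^\Delta$ is called a \emph{partial character}. Its \emph{lattice
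ideal} is
\[
I(\tau)=\langle x^u-\tau(u-v)x^v\mid u,v\in\NN^\Delta,\ u-v\in L\rangle
\subseteq A,
\]
and this ideal determines $L$ and $\tau$~\cite[Corollary~2.5]{ES}. We write
$\Sat(L)=\QQ L\cap\ZZ^\Delta$.

\begin{definition}
\label{def:cellular}
A proper ideal $I\subset\kk[x]$ is \emph{$\Delta$-cellular} if
$(I:x_\Delta)=I$ and $\fn\subseteq\sqrt I$. Suppose that $I$ is also binomial.
For each monomial $m\notin I$, set
\[
\fa_m=(I:m)\cap A
\qquad\text{and}\qquad
I_m=\big((I+\fa_m):x_\Delta^\infty\big).
\]
Then $\fa_m=I(\rho_m)$ for a partial character $\rho_m\colon L_m\to\kk^*$; this
standard fact is reproved in Proposition~\ref{prop:sum}. As
in~\cite[Definition~2.7]{EM}, which extends a definition from~\cite{K}, let
\[
\Memb(I)=\big\langle\text{monomials }m\in\kk[x_i\mid i\notin\Delta]
\ \big|\ m\notin I,\ \rank L_m>\rank L_1\big\rangle\subseteq\kk[x].
\]
\end{definition}

Note that the monomial $m=1$ gives $\fa_1=I\cap A$ and $I_1=I$. Here are the
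results to be proved.

\begin{theorem}[{cf.~\cite[Theorem~2.10]{EM}}]
\label{thm:hull}
If $I\subset\kk[x]$ is a $\Delta$-cellular binomial ideal, then
\[
\hull(I)=I+\Memb(I),
\]
and this is an unmixed $\Delta$-cellular binomial ideal. If
$\fa_1=\fq_1\cap\dots\cap\fq_g$ is a minimal primary decomposition, then so is
\begin{equation}
\label{eq:components}
\hull(I)=\bigcap_{\ell=1}^g
\Big[\big((I+\fq_\ell):x_\Delta^\infty\big)+\Memb(I)\Big].
\end{equation}
\end{theorem}

\begin{theorem}[{cf.~\cite[Theorem~2.11]{EM}}]
\label{thm:unmixed}
Given a $\Delta$-cellular binomial ideal $I\subset\kk[x]$, let $W$ consist of
$1$ and the monomials in $\Memb(I)\smallsetminus I$. The ideals $I_m$ are
$\Delta$-cellular and binomial, only finitely many of them are distinct, and
\begin{equation}
\label{eq:unmixed}
I=\bigcap_{m\in W}\hull(I_m)=\bigcap_{m\in W}\big[I_m+\Memb(I_m)\big].
\end{equation}
If $\fa_m=\fq_{m,1}\cap\dots\cap\fq_{m,g(m)}$ is a minimal primary
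decomposition for each $m\in W$, then
\begin{equation}
\label{eq:primary}
I=\bigcap_{m\in W}\bigcap_{\ell=1}^{g(m)}
\Big[\big((I+\fq_{m,\ell}):x_\Delta^\infty\big)+\Memb(I_m)\Big]
\end{equation}
is a primary decomposition, possibly redundant.
\end{theorem}

The first equality in~\eqref{eq:unmixed} is the conjecture of Eisenbud and
Sturmfels. Monomials in $I$ are left out of $W$ because they would contribute
the unit ideal. Any monomial $m\notin I$ may be added to $W$, since
$\hull(I_m)\supseteq I$.

In~\cite{EM}, formulas~\eqref{eq:components} and~\eqref{eq:primary} are stated
for an algebraically closed field, of characteristic $p\geq0$ say. In that case
the primary components of $I(\rho_m)$ are the lattice ideals of the extensions
of $\rho_m$ to $L'_m$, where $L'_m/L_m$ is the prime-to-$p$ part of
$\Sat(L_m)/L_m$, or the whole group if $p=0$~\cite[Corollaries~2.2
and~2.5]{ES}. Writing these ideals in place of the $\fq_\ell$ and
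$\fq_{m,\ell}$ gives exactly the statements of~\cite{EM}. Our proofs do not use
this description.

\section{Monomial lines and their orbits}
\label{sec:orbits}

Let $S=\kk[x][x_\Delta^{-1}]$; monomials of $S$ may have negative exponents in
the variables indexed by $\Delta$. Given an ideal $J\subseteq\kk[x]$, a
\emph{line} of $S/JS$ is a one-dimensional $\kk$-subspace spanned by the image
of a monomial of $S$. We begin with a localized form
of~\cite[Proposition~1.11 and Corollary~1.7]{ES}.

\begin{lemma}
\label{lem:lines}
If $J\subseteq\kk[x]$ is a binomial ideal, then $S/JS$ is the direct sum of its
lines, and $(J:x_\Delta^\infty)$ is a binomial ideal.
\end{lemma}

\begin{proof}
Put two monomials of $S$ in the same class if their images span the same
subspace (a line or zero), and let $V_c\subseteq S$ be the span of the class
$c$. The ideal $JS$ is spanned over $\kk$ by binomials, and each binomial in
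$JS$ lies in a single $V_c$. Hence $S/JS=\bigoplus_c V_c/(JS\cap V_c)$, which
is the first claim.

It follows that the kernel $(J:x_\Delta^\infty)$ of $\kk[x]\to S/JS$ is spanned
by monomials, and by linear relations among monomials whose images span a
common line. Any such relation is a sum of two-term relations.
\end{proof}

From now on, $I$ is a $\Delta$-cellular binomial ideal and $R=S/IS$. We write
$\bar f$ for the image in $R$ of $f\in\kk[x]$. Since $(I:x_\Delta)=I$, we have
$\bar f=0$ if and only if $f\in I$. More generally, for an ideal
$\fb\subseteq A$,
\begin{equation}
\label{eq:preimage}
\bar f\in\fb R\iff f\in\big((I+\fb):x_\Delta^\infty\big).
\end{equation}

The group $\ZZ^\Delta$ permutes the lines of $R$, with $u$ acting as
multiplication by $x^u$. Each orbit contains a line $\kk\bar m$, where
$m\notin I$ is a monomial in the variables $x_i$, $i\notin\Delta$. There are
finitely many such monomials, because $\fn\subseteq\sqrt I$. Choose one for
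each orbit, and call the resulting finite set $B$.

\begin{proposition}
\label{prop:sum}
As a $\Lambda$-module,
\begin{equation}
\label{eq:sum}
R=\bigoplus_{m\in B}\Lambda\bar m,
\qquad\text{where}\quad
\Lambda\bar m\cong\Lambda/\fa_m\Lambda .
\end{equation}
For any monomial $m\in\kk[x]\smallsetminus I$, we have $\fa_m=I(\rho_m)$, where
$L_m$ is the stabilizer of the line $\kk\bar m$ and
$x^u\bar m=\rho_m(u)\bar m$ for $u\in L_m$. In particular, $L_m$ and $\fa_m$
depend only on the orbit of $\kk\bar m$.
\end{proposition}

\begin{proof}
The module $\Lambda\bar m$ is the sum of the lines in the orbit of $\kk\bar m$,
so Lemma~\ref{lem:lines} gives the direct sum. The annihilator of $\bar m$ in
$A$ is $\fa_m$, so its annihilator in $\Lambda$ is $\fa_m\Lambda$.

With $L_m$ and $\rho_m$ as in the statement, $I(\rho_m)$ kills $\bar m$.
Conversely, every element of $A$ is congruent modulo $I(\rho_m)$ to a
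polynomial whose exponents lie in distinct cosets of $L_m$. The terms of that
polynomial carry $\bar m$ into distinct lines, so it kills $\bar m$ only if it
is zero. Finally, multiplying $\bar m$ by a unit changes neither $L_m$ nor
$\rho_m$.
\end{proof}

Next we record the properties of lattice ideals that we need; compare
\cite[Section~2]{ES}.

\begin{lemma}
\label{lem:lattice}
Let $m\notin I$ be a monomial. Every associated prime of $\fa_m$ has
codimension $\rank L_m$ and does not contain $x_\Delta$. The primary components
of $\fa_m$ generate pairwise comaximal ideals of $\Lambda$. An element of $A$
lying in no minimal prime of $\fa_m$ acts injectively on $\Lambda\bar m$.
\end{lemma}

\begin{proof}
Since $x_\Delta$ is a nonzerodivisor modulo $\fa_m$, it lies in no associated
prime. A minimal primary decomposition of $\fa_m$ therefore extends to one of
$\fa_m\Lambda$, with the same codimensions.

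Write $\ZZ^\Delta=\Sat(L_m)\oplus F$. Then $\Lambda/\fa_m\Lambda$ is the
Laurent polynomial ring $C[F]$ over
\[
C=\kk[\Sat(L_m)]\big/\langle x^u-\rho_m(u)\mid u\in L_m\rangle .
\]
As $\Sat(L_m)/L_m$ is finite, $C$ has finite dimension over $\kk$, so it is a
product of Artinian local rings $C_\ell$. Let $K_\ell$ be the residue field of
$C_\ell$. A composition series of $C_\ell$ filters $C_\ell[F]$ by copies of the
domain $K_\ell[F]$. Hence the zero ideal of $C_\ell[F]$ is primary, and this
ring has dimension $\rank F=|\Delta|-\rank L_m$. Since
$\Lambda/\fa_m\Lambda=\prod_\ell C_\ell[F]$, the kernels of the maps
$\Lambda\to C_\ell[F]$ are pairwise comaximal and form the unique minimal
primary decomposition of $\fa_m\Lambda$. This proves the first two claims. The
third holds because $\fa_m$ has no embedded primes.
\end{proof}

To apply~\eqref{eq:sum} to hulls, we need to know that they can be detected by
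the action of $A$ alone.

\begin{lemma}
\label{lem:torsion}
The minimal primes of $I$ are the ideals $\fp+\fn$, for $\fp$ a minimal prime
of $I\cap A$. A polynomial $f$ lies in $\hull(I)$ if and only if $af\in I$ for
some $a\in A$ lying in no minimal prime of $I\cap A$.
\end{lemma}

\begin{proof}
From $\kk[x]=A\oplus\fn$ and $\fn\subseteq\sqrt I$ we get
$\sqrt I=\sqrt{I\cap A}+\fn$, which gives the first claim.

The primary component of $I$ at a minimal prime $P$ is
$\{f\mid(I:f)\not\subseteq P\}$. By prime avoidance, $f\in\hull(I)$ if and only
if $(I:f)$ contains an element outside all the minimal primes of $I$. The
elements outside these primes are the differences $a-\nu$, where $\nu\in\fn$
and $a\in A$ lies in no minimal prime of $I\cap A$. If $(I:f)$ contains
$a-\nu$, then it contains $a^N-\nu^N$ for all $N$, and so it contains $a^N$ for
large $N$.
\end{proof}

\begin{remark}
\label{rmk:credit}
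Dickenstein, Matusevich and Miller~\cite[Section~2]{DMM} already group the
graded pieces of a binomial quotient into orbits of a lattice, and obtain a
direct sum of modules. They keep only orbits on which the action is free, in
order to prove that an ideal is primary. The action of the unit group on
classes of monomials, with its stabilizers and characters, is also basic to the
work of Kahle and Miller~\cite{KM}. Their coprincipal components are obtained
by adding monomials to ideals of the form $I_m$, and they
prove~\eqref{eq:components} over an algebraically closed field when all the
$\fa_m$ coincide~\cite[Corollary~15.2 and Proposition~15.4]{KM}; see~\cite{MO}
for an algebraic account. What we add is the observation that, if all orbits
are kept, both theorems can be checked one summand at a time.

Two smaller steps below also have precedents. Separating the terms of a
polynomial as in Lemma~\ref{lem:terms} goes back
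to~\cite[Proposition~1.10]{ES}. The inclusion $\Memb(I)\subseteq\hull(I)$ is
obtained essentially as in the proof of~\cite[Theorem~4.5]{EM}.
\end{remark}

\section{The hull and the minimal primary components}
\label{sec:hull}

Write $M=\Memb(I)$, and split~\eqref{eq:sum} as $R=R'\oplus R''$, where
\[
R'=\bigoplus_{m\in B\smallsetminus M}\Lambda\bar m
\qquad\text{and}\qquad
R''=\bigoplus_{m\in B\cap M}\Lambda\bar m .
\]
Let $w\in\kk[x]\smallsetminus I$ be a monomial. The stabilizer $L_w$ contains
$L_v$ for every monomial $v$ dividing $w$, and it does not change when the
variables indexed by $\Delta$ are deleted from $w$. Therefore
\begin{equation}
\label{eq:rank}
\rank L_w>\rank L_1\ \text{ if } w\in M,
\qquad
\rank L_w=\rank L_1\ \text{ if } w\notin M.
\end{equation}
Since $L_w$ depends only on the orbit of $\kk\bar w$, the monomials in $M$ map
into $R''$, and all other monomials of $\kk[x]$ map into $R'$. (Those in $I$
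map to zero.)

\begin{lemma}
\label{lem:terms}
Let $\fb\subseteq A$ be an ideal and $f\in\kk[x]$. Then
$\bar f\in\fb R+R''$ if and only if
$f\in\big((I+\fb):x_\Delta^\infty\big)+M$.
\end{lemma}

\begin{proof}
Suppose that $\bar f\in\fb R+R''$, and let $h$ be the sum of the terms of $f$
that are not in $M$. The projection $R\to R'$ is $A$-linear, kills $R''$, and
sends $\bar f$ to $\bar h$. Thus $\bar h\in\fb R$, while $f-h\in M$, and we
conclude by~\eqref{eq:preimage}. The converse holds by~\eqref{eq:preimage} and
because $M$ maps into $R''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
Let $U$ be the multiplicative set of elements of $A$ that lie in no minimal
prime of $\fa_1$. For $m\in B$ we have $\fa_m\supseteq\fa_1$, and we compare
codimensions using Lemma~\ref{lem:lattice} and~\eqref{eq:rank}. If $m\notin M$,
then every minimal prime of $\fa_m$ is a minimal prime of $\fa_1$, so each
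element of $U$ acts injectively on $\Lambda\bar m$. If $m\in M$, then $\fa_m$
lies in no minimal prime of $\fa_1$. By prime avoidance it meets $U$, so some
element of $U$ kills $\Lambda\bar m$.

Hence $R''$ is exactly the set of elements of $R$ killed by some element of
$U$. By Lemma~\ref{lem:torsion},
\begin{equation}
\label{eq:hull}
f\in\hull(I)\iff\bar f\in R''.
\end{equation}
Lemma~\ref{lem:terms} with $\fb=0$ now gives $\hull(I)=I+M$. By
Lemma~\ref{lem:lattice}, the primes $\sqrt{\fq_\ell}$ all have the same
codimension and none contains $x_\Delta$. By Lemma~\ref{lem:torsion}, the
associated primes of $\hull(I)$ are the $g$ distinct ideals
$P_\ell=\sqrt{\fq_\ell}+\fn$. So $\hull(I)$ is unmixed and $\Delta$-cellular.

It remains to identify the $P_\ell$-primary component $Q_\ell$ of $I$ with the
$\ell$th ideal in~\eqref{eq:components}. The ideals $\fq_j\Lambda$ are pairwise
comaximal, so after clearing denominators we find $N\geq0$ and elements
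\[
e_\ell\in\bigcap_{j\neq\ell}\fq_j
\qquad\text{with}\qquad
x_\Delta^N-e_\ell\in\fq_\ell
\qquad(\ell=1,\dots,g),
\]
where an empty intersection means $A$. Then $e_\ell\notin P_\ell$ and
$e_\ell\fq_\ell\subseteq\fa_1\subseteq I$, so $\fq_\ell\subseteq Q_\ell$ for
every $\ell$. Since also $I+M\subseteq Q_\ell$ and $x_\Delta\notin P_\ell$, we
obtain
\[
\big((I+\fq_\ell):x_\Delta^\infty\big)+M\subseteq Q_\ell .
\]
Conversely, let $f\in Q_\ell$. For $j\neq\ell$ we have
$e_\ell\in\fq_j\subseteq Q_j$, so $e_\ell f\in\hull(I)$. By~\eqref{eq:hull},
\[
x_\Delta^Nf=(x_\Delta^N-e_\ell)f+e_\ell f
\]
maps into the $\Lambda$-module $\fq_\ell R+R''$. Hence so does $f$, and
Lemma~\ref{lem:terms} gives the opposite inclusion.
\end{proof}

\section{The Eisenbud--Sturmfels decomposition}
\label{sec:unmixed}

We now prove the conjecture, by showing that $\hull(I_m)$ projects to zero in
the summand $\Lambda\bar m$ of~\eqref{eq:sum}.

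\begin{proof}[Proof of Theorem~\ref{thm:unmixed}]
Let $m\notin I$ be a monomial. The ideal $(I:m)$ contains $I+\fa_m$, and
$x_\Delta$ is a nonzerodivisor modulo it, so $I_m\subseteq(I:m)$. Consequently
\begin{equation}
\label{eq:contraction}
I_m\cap A=\fa_m .
\end{equation}
Thus $I_m$ is proper. It is $\Delta$-cellular by construction, and binomial by
Lemma~\ref{lem:lines}. It depends only on the orbit of $\kk\bar m$, so finitely
many such ideals occur.

Each $\hull(I_m)$ contains $I$. Conversely, let
$f\in\bigcap_{m\in W}\hull(I_m)$, and write $\bar f=\sum_{m\in B}f_m$ with
$f_m\in\Lambda\bar m$. Since $f\in\hull(I_1)=\hull(I)$,
equation~\eqref{eq:hull} gives $f_m=0$ for $m\in B\smallsetminus M$.

Now let $m\in B\cap M$, so that $m\in W$. Apply Lemma~\ref{lem:torsion} to
$I_m$. By~\eqref{eq:contraction}, there is an $a\in A$, lying in no minimal
prime of $\fa_m$, such that $af\in I_m$. This means that $a\bar f\in\fa_mR$.
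Projecting onto $\Lambda\bar m$, we get
\[
af_m\in\fa_m\Lambda\bar m=0 .
\]
By Lemma~\ref{lem:lattice}, $f_m=0$. Therefore $\bar f=0$, that is, $f\in I$.
This proves the first equality in~\eqref{eq:unmixed}.

The second equality is Theorem~\ref{thm:hull} applied to each $I_m$. By the
same theorem and~\eqref{eq:contraction}, the primary components of $\hull(I_m)$
are the ideals $\big((I_m+\fq_{m,\ell}):x_\Delta^\infty\big)+\Memb(I_m)$. Since
$\fa_m\subseteq\fq_{m,\ell}$, the ideals $I_m+\fq_{m,\ell}$ and
$I+\fq_{m,\ell}$ have the same extension to $S$, and so the same saturation
with respect to $x_\Delta$. This gives~\eqref{eq:primary}.
\end{proof}

The following example illustrates the proof, and shows why $x_\Delta$ is
inverted.

\begin{example}
Let $\Delta=\{1,2\}$ and
\[
I=\langle x_1x_3-x_2x_4,\ x_5(x_1^3-1),\ x_6(x_2-1)\rangle
+\langle x_3,x_4,x_5,x_6\rangle^2 .
\]
As a module over $A=\kk[x_1,x_2]$,
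\[
\kk[x]/I\cong A\oplus\langle x_1,x_2\rangle\oplus
A/\langle x_1^3-1\rangle\oplus A/\langle x_2-1\rangle ,
\]
so $I$ is $\Delta$-cellular. The second summand, generated by $x_3$ and $x_4$,
becomes cyclic only after localization. We may take $B=\{1,x_3,x_5,x_6\}$, and
$\Memb(I)=\langle x_5,x_6\rangle$. Formula~\eqref{eq:unmixed} reads
\[
I=\big(I+\langle x_5,x_6\rangle\big)\cap
\big(I+\langle x_1^3-1,x_6\rangle\big)\cap
\big(I+\langle x_2-1,x_5\rangle\big).
\]
Membership of $f$ in the first ideal forces $f_1=f_{x_3}=0$. The second forces
$f_{x_5}=0$, and the third forces $f_{x_6}=0$. In characteristic $3$, all three
ideals are primary. Over $\QQ$ or $\mathbb F_2$, formula~\eqref{eq:primary}
splits the second into $I+\langle x_1-1,x_6\rangle$ and
$I+\langle x_1^2+x_1+1,x_6\rangle$.
\end{example}

\section{Implications for associated primes}
\label{sec:ass}

The proof in~\cite{EM} takes the description of the associated primes
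in~\cite[Theorem~8.1]{ES} and~\cite[Theorem~15.11]{KM} as an input. We have not
used it, and can now deduce it over any field.

\begin{corollary}[{cf.~\cite[Corollary~3.5]{EM}}]
A prime is associated to the $\Delta$-cellular binomial ideal $I$ if and only
if it equals $\fp+\fn$, where $\fp$ is a minimal prime of $\fa_m$ for some
monomial $m\notin I$.
\end{corollary}

\begin{proof}
The primary ideals in~\eqref{eq:primary} have radicals
$\sqrt{\fq_{m,\ell}}+\fn$, so every associated prime has the stated form.
Conversely, let $I=\bigcap_jJ_j$ be a minimal primary decomposition and let
$m\notin I$ be a monomial. Then $\sqrt{\fa_m}$ is the intersection of the
primes $\sqrt{J_j}\cap A$ over those $j$ with $m\notin J_j$. A minimal prime
$\fp$ of $\fa_m$ therefore equals some $\sqrt{J_j}\cap A$, and
$\sqrt{J_j}=\fp+\fn$ because $\sqrt{J_j}\supseteq\fn$.
\end{proof}

\end{document}
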